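\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\HN}{\mathsf{HN}}
\newcommand{\MCSP}{\mathsf{MCSP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\problem}[2]{\begin{center}\begin{tabular}{|p{15cm}|}\hline
{\large #1}\\ \hline #2\\ \hline\end{tabular}\end{center}}

\title{On Undecidability of Minimizing Arithmetic Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a ring $R$, let $\MCSP_R$ be the problem of deciding whether a polynomial, given by its list of monomials, has an arithmetic circuit over $R$ with at most $s$ gates. Chillara, Grichener and Shpilka (STACS 2023) reduced the solvability of polynomial equations ($\HN_R$) to a very restricted version of this problem, in which the circuit is a shifted sparse polynomial. We give such a reduction for \emph{general} circuits, over every integral domain of characteristic zero. It has the following consequences.
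\begin{enumerate}
\item The arithmetic circuit complexity of a polynomial over $\Z$ is not computable. In fact, $\MCSP_\Z$ is undecidable for a fixed number of variables, a fixed degree and a fixed $s$.
\item $\MCSP_\R$ is hard for the existential theory of the reals.
\item $\MCSP_\Q$ is decidable if and only if Hilbert's tenth problem over $\Q$ is.
\end{enumerate}
These results hold whether or not operations with constants are counted. We also show that over every field $\F$, computing the multiplicative complexity of a single polynomial is $\HN_\F$-hard.
\end{abstract}

\section{Introduction}

Given a polynomial $f$ over an integral domain $R$, can one find a smallest arithmetic circuit for it? For Boolean functions exhaustive search answers the corresponding question. An arithmetic circuit, however, may use arbitrary constants from $R$, so there can be infinitely many circuits of each size. We show that over the integers no algorithm exists.

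We first fix the model. A circuit has leaves labeled by variables or elements of $R$, and gates $+$ and $\times$ of fan-in two. Let $L_R(f)$ be the least number of gates in a circuit for $f$. Let $L^*_R(f)$ be the same minimum when gates with a constant operand are free. If one allows subtraction gates, or scalars on the wires, the resulting measure lies between $L^*_R$ and $L_R$. Our results hold for all measures in this range at once. Polynomials are given in the \emph{sparse representation}, as lists of monomials with their coefficients. Reductions run on a Turing machine for integer inputs, and with unit-cost ring operations in general.

\problem{Minimum Arithmetic Circuit Size ($\MCSP_R$):}{Given $f\in R[x_1,\ldots,x_n]$ and an integer $s$, decide whether $L_R(f)\le s$.}

Restricted versions of this problem have been studied extensively. Tensor rank, which measures set-multilinear depth-three circuits, is NP-hard by a theorem of H{\aa}stad~\cite{Has90}. Grigoriev and Karpinski~\cite{GK93} considered sparse polynomials composed with an affine change of variables. Baraskar, Dewan, Saha and Sinha~\cite{BDSS24} proved NP-hardness for that class, and pointed out that it is unclear whether circuit minimization over $\Q$ is decidable at all. NP-hardness is also known for several problems with many outputs: addition chains~\cite{DLS81}, linear circuits~\cite{BMP08} and Boolean circuits~\cite{ILO20}.

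Over an infinite ring, NP-hardness leaves decidability open. The natural benchmark is the following problem.

\problem{Hilbert's Nullstellensatz over $R$ ($\HN_R$):}{Given a finite system $S$ of polynomial equations over $R$, decide whether it has a solution in $R$.}

Shitov~\cite{Shi16} and Schaefer and \v{S}tefankovi\v{c}~\cite{SS18} showed that tensor rank is equivalent to this problem, and Shitov deduced that tensor rank over $\Z$ is undecidable. Chillara, Grichener and Shpilka~\cite{CGS23}, whose paper is our starting point, showed that sparsifying a polynomial by a shift is $\HN_R$-hard when $R$ is not a field. Bl\"aser, Dutta and Jindal~\cite{BDJ25} extended this to infinite fields, and proved the same hardness for testing affine projections. In all of these results the form of the computation is prescribed. Our main theorem removes that restriction.

\begin{theorem}\label{thm:main}
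Let $R$ be an integral domain of characteristic zero. From a system $S$ of polynomial equations over $R$, one can construct in polynomial time a polynomial $P_S$ and an integer $s$ such that
\begin{enumerate}
\item if $S$ has a solution in $R$, then $L_R(P_S)\le s$;
\item if $S$ has no solution in $R$, then $L^*_R(P_S)>s+s^{1/4}$.
\end{enumerate}
In particular, $\MCSP_R$ is $\HN_R$-hard. If $S$ has integer coefficients then so does $P_S$, and the same pair $(P_S,s)$ works for every $R$.
\end{theorem}

Combining the construction with Matiyasevich's theorem~\cite{Mat70} gives undecidability in a strong form.

\begin{corollary}\label{cor:Z}
There are absolute constants $n,d,s$ such that no algorithm decides, given an integer polynomial $f$ of degree at most $d$ in $n$ variables, whether $L_\Z(f)\le s$. Hence, for some absolute $\eps>0$, no algorithm approximates $L_\Z$ within a factor $1+\eps$. The same holds for $L^*_\Z$.
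\end{corollary}

Over fields we obtain the following. The second item identifies the decidability question of~\cite{BDSS24} with Hilbert's tenth problem over $\Q$.

\begin{corollary}\label{cor:fields}
\leavevmode
\begin{enumerate}
\item $\MCSP_\R$, on inputs with integer coefficients, is $\exists\R$-hard.
\item $\MCSP_\Q$ is decidable if and only if $\HN_\Q$ is decidable.
\item For every algebraic number $\xi$ there is an integer polynomial $f$ such that the constants of any minimum circuit for $f$ over $\C$ generate a field containing a conjugate of $\xi$.
\end{enumerate}
\end{corollary}

The other classical measure for general circuits is the \emph{multiplicative complexity} $\mu_\F(f)$. It counts the products of two non-constant operands in a division-free circuit, with all affine combinations free (see~\cite{BCS97}). Here a separate argument works in every characteristic.

\begin{theorem}\label{thm:mult}
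For every field $\F$, it is $\HN_\F$-hard to decide, given $f$ and $s$, whether $\mu_\F(f)\le s$.
\end{theorem}

The idea behind Theorem~\ref{thm:main} is that a shift can be hidden inside a circuit. Suppose we must compute $p+r$ for every edge $(p,r)$ of a bipartite graph whose vertices are polynomials. We may first compute all $p+\delta$ and all $r-\delta$, for any $\delta$ we like. We show that, for a suitable graph, every near-optimal circuit does essentially this. The shift $\delta$ cancels from the outputs, so it can play the role of an unknown. We use one graph for each unknown, and arrange that many gates are saved exactly when the shifts satisfy the given equations. Finally, we merge all outputs into one polynomial without losing a single gate in the count.

The degree of our instances grows polynomially with the size of $S$. Thus we do not claim polynomial-time hardness for the dense representation. The statements about decidability do not depend on the representation.

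\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$, and $\K$ for the fraction field of $R$. Proportionality and linear independence of polynomials are meant over $\K$.

\paragraph{Systems of equations.}
By introducing an unknown for each intermediate result (see~\cite[Section 3.1]{CGS23}), we may assume that $S$ has unknowns $a_1,\ldots,a_{n_0}$ and that each equation has one of the forms
\[
a_u+a_v+c=a_w\quad(c\in R),\qquad\qquad a_ua_v=a_w .
\]
An equation $a_u=c$ is written as $a_u+a_u-c=a_u$. In characteristic zero we may also assume that all products are squares, because $a_ua_v=a_w$ is equivalent to $(a_u+a_v)^2=a_u^2+a_v^2+a_w+a_w$.

\paragraph{Relaxed circuits.}
The nodes of a \emph{relaxed circuit} are variables and gates. Each gate has the form
\[
\alpha u+\beta v+\eta uv\qquad(\alpha,\beta,\eta\in R),
\]
where $u,v$ are earlier nodes. We identify a node with its polynomial, which has no constant term. The circuit \emph{computes} $f$ if $f$ is an $R$-multiple of a node. If some coefficient of $f$ equals $1$, then the multiplier is a unit.

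A gate that is an $R$-multiple of an earlier node can be deleted by adjusting later coefficients. In particular, we always assume that no node is zero. Subtracting from each node of an ordinary circuit its constant term shows that any $f\neq0$ with $f(0)=0$ has a relaxed circuit with at most $L^*_R(f)$ gates.

\paragraph{Blocks.}
Most of our variables will be partitioned into \emph{blocks}. A polynomial \emph{involves} a block if it contains one of its variables. A vector indexed by variables involves a block if it has a nonzero entry there.

\begin{lemma}\label{lem:sparse}
Let $U$ be a linear space of polynomials or vectors. The elements of $U$ that involve at most $k$ blocks together involve at most $k\dim U$ blocks.
\end{lemma}
\begin{proof}
Choose among these elements a basis of their span.
\end{proof}

\section{Reduction from $\HN_R$ to $\MCSP_R$}

Throughout this section $R$ has characteristic zero. We replace $S$ by a system $\T$ whose unknowns are polynomials, turn $\T$ into a set of target polynomials, and then combine the targets into $P_S$.

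\subsection{Reduction to a system with polynomial unknowns}

Fix two variables $\omega,\tau$. The unknowns of $\T$ range over polynomials without constant term, and some disjoint pairs of unknowns are declared \emph{twins}. Each equation contains three distinct unknowns and is of one of two kinds.
\begin{itemize}
\item A \emph{sum equation} is $D_1+D_2+h=D_3$, where $h\in R[\omega,\tau]$ has degree at most $2$ and no constant term.
\item A \emph{product equation} is $(D_1+\theta)(D_2-\theta)=D_3$, where $(D_1,D_2)$ is a twin pair and $\theta$ is an integer linear form in $\omega,\tau$.
\end{itemize}
A product equation \emph{holds weakly} if $D_3=-\varphi^2+\alpha\varphi$ for some $\alpha\in\K$ and some $\varphi\in\{D_1+\theta,\,D_2-\theta\}$. The term $\alpha\varphi$ will appear because $L^*_R$ does not charge for adding constants.

\begin{lemma}\label{lem:system}
Let $\Gamma=24(n_0+1)$. In polynomial time one can construct a system $\T$ with $2n_0$ twin pairs, whose equations are partitioned into $\T_1,\ldots,\T_\Gamma$, such that the following hold.
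\begin{enumerate}
\item For each twin pair and each $\theta$ there is at most one product equation.
\item If $S$ is solvable in $R$, then $\T$ has a solution in $R[\omega,\tau]$ of degree at most $2$ in which twins sum to zero.
\item Suppose that polynomials over $R$ without constant term, possibly in additional variables, satisfy the sum equations of some $\T_\gamma$ and weakly satisfy its product equations. Then $S$ is solvable in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in[n_0]$ take unknowns $A_u,B_u$, with intended values $a_u\omega$ and $a_u\tau$, and twins $\bar A_u,\bar B_u$. All other unknowns belong to a single $\T_\gamma$.

Fix $\gamma$. For each $D\in\{A_u,B_u\}$ and $\sigma\in\{0,\omega,\tau,\omega+\tau\}$, introduce a product equation for $(D,\bar D)$ with $\theta=2\gamma\omega+\sigma$ and a new third unknown. Denote the negative of that unknown by $E_\sigma$. Its intended value is $(D+2\gamma\omega+\sigma)^2$. Define the following linear expressions, named after their intended values:
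\begin{align*}
[2\omega D]&=E_\omega-E_0-(4\gamma+1)\omega^2,\\
[2\tau D]&=E_\tau-E_0-4\gamma\omega\tau-\tau^2,\\
[D^2]&=E_0-2\gamma[2\omega D]-4\gamma^2\omega^2 .
\end{align*}
For all $D$ and $u$, impose
\begin{equation}\label{eq:aux}
D+\bar D=0,\qquad E_0+E_{\omega+\tau}=E_\omega+E_\tau+2\omega\tau,\qquad [2\tau A_u]=[2\omega B_u].
\end{equation}
For each equation $a_u+a_v+c=a_w$ of $S$ impose $A_u+A_v+c\omega=A_w$. For each equation $a_u^2=a_w$ impose $2[A_u^2]=[2\omega A_w]$.

These linear conditions have integer coefficients of size $O(\Gamma)$. To express one by sum equations, move terms so that all coefficients are positive. Starting from a common new unknown, add the terms of each side one at a time, using new unknowns for the partial sums, and identify the two end results. Items 1 and 2 are now clear.

For item 3, put $\hat D=D+2\gamma\omega$. Since $\bar D=-D$, we have
\[
E_\sigma=(\hat D+\sigma)^2+\alpha_\sigma(\hat D+\sigma)\qquad\text{for some }\alpha_\sigma\in\K .
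\]
If $D$ is not a linear form, then $\hat D,\omega,\tau$ are independent. The middle equation of \eqref{eq:aux} then forces all four $\alpha_\sigma$ to have a common value $\alpha_D$, so that
\[
[2\omega D]=2\omega D+\alpha_D\omega,\qquad [2\tau D]=2\tau D+\alpha_D\tau .
\]
If $D$ is a linear form, these two expressions also differ from $2\omega D$ and $2\tau D$ only by linear forms.

Compare terms of degree at least $3$ in the last equation of \eqref{eq:aux}. This shows that $A_u$ is a linear form if and only if $B_u$ is. If neither is, the linear terms give $\alpha_{A_u}\tau=\alpha_{B_u}\omega$, so $\alpha_{A_u}=0$. In both cases $[A_u^2]$ and $[2\omega A_u]$ agree with $A_u^2$ and $2\omega A_u$ up to linear forms. Let $a_u\in R$ be the coefficient of $\omega$ in $A_u$. Comparing coefficients of $\omega$ and $\omega^2$ in the remaining equations shows that the $a_u$ solve $S$.
\end{proof}

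\subsection{Construction of the targets}\label{sec:targets}

Let $\T$ have $m$ equations and $n\le 3m$ unknowns. For a sufficiently large absolute constant $C$, choose a prime $q$ between $(Cm)^8$ and $2(Cm)^8$. Put
\[
N=q^7,\qquad \Delta=q^6,\qquad J=\lfloor N/(1000m)\rfloor,\qquad \eps=q^{-1/4}.
\]
Constants in $O(\cdot)$ are absolute and independent of $C$. We write $a\ll b$ if $a/b$ can be made arbitrarily small by increasing $C$. We shall use
\[
m^2/q\ll\eps,\qquad m^3\ll\sqrt q,\qquad m^4q^6\ll\eps N,\qquad \eps mN\ll J .
\]

\paragraph{The graphs.}
To the $k$-th unknown $D$ we attach a bipartite graph $G_D$. Its left vertices are the points $t\in\F_q^7$. Its right vertices are the affine functions $\ell:\F_q^6\to\F_q$. They are adjacent if
\[
t_7=\ell(t_1,\ldots,t_6)+kt_1^2 .
\]
Each side has $N$ vertices, all of degree $\Delta$. The \emph{offset} of $t$ is $t_1$, and the offset of $\ell$ is its coefficient of $t_1$. Offsets are read as integers in $\{0,\ldots,q-1\}$. The graphs have three properties.
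\begin{itemize}
\item[(G1)] Two vertices on the same side of a graph have at most $q^5$ common neighbors. Two right vertices of different graphs are both adjacent to at most $2q^5$ points.
\item[(G2)] Every vertex has exactly $q^5$ neighbors of each offset.
\item[(G3)] Let $V$ be a set of vertices on one side. At most $|V|/(\lambda^2\Delta)\le q/\lambda^2$ vertices on the other side have a number of neighbors in $V$ that differs from $|V|/q$ by $\lambda\Delta$ or more.
\end{itemize}
The first two follow by counting solutions. By (G1), the number of neighbors in $V$ of a random vertex has variance at most $|V|/q$. Thus (G3) is Chebyshev's inequality.

\paragraph{The members.}
We place a polynomial, called a \emph{member}, on every vertex of every graph. Assign $J$ points to each equation of $\T$, using each point at most once. Suppose $t$ has offset $c$ and is assigned to an equation with unknowns $D_1,D_2,D_3$. We create a block of new variables, and define the members at $t$ in $G_{D_1},G_{D_2},G_{D_3}$ as follows.
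\begin{itemize}
\item For a sum equation the block is $\{x,x'\}$. With $X=x+c\omega$ and $X'=x'+c\omega$, the members are
\[ X,\qquad X',\qquad X+X'-h . \]
\item For a product equation the block is $\{x\}$. With $X=x+c\omega$, the members are
\[ X+\theta,\qquad X-\theta,\qquad X^2 . \]
\end{itemize}
Every other vertex, including every right vertex, receives a \emph{padding member} $x+c\omega$. Here $c$ is its offset and $\{x\}$ is a new block. The members of one graph belong to distinct blocks, so they are linearly independent.

\paragraph{The targets.}
For every edge of every graph, with left member $p$ and right member $r$, the polynomial $p+r$ is a \emph{target}. There are $M=nN\Delta$ targets. Any three of them are linearly independent. Indeed, the targets in a dependency of length at most three would have to share their right member, and their left members would then be independent. Put
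\[
K=M+2nN+J .
\]
The \emph{shift by $\delta$} of a left member $p$ is $p+\delta$, and that of a right member $r$ is $r-\delta$.

\begin{lemma}\label{lem:complete}
If $S$ is solvable in $R$, then an ordinary circuit with at most $K-J/2$ gates computes all the targets.
\end{lemma}
\begin{proof}
Take the solution from Lemma~\ref{lem:system}, and shift the members of $G_D$ by the value of $D$. Except for the third members of equation blocks, each shifted member is a variable plus a polynomial in $\omega,\tau$ of degree at most $2$. Only $O(mq)$ such polynomials occur. We compute them with $O(mq)\le J/2$ gates, and then spend one addition on each of these shifted members.

The shifted third member of a sum block is the sum of the other two. The shifted third member of a product block is the product of the other two, since twins sum to zero. Finally, each target is the sum of two shifted members.
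\end{proof}

\subsection{Recovering a solution from a circuit for the targets}

This subsection proves the converse.

\begin{lemma}\label{lem:sound}
If a relaxed circuit over $R$ with at most $K$ gates computes all the targets, then $S$ is solvable in $R$.
\end{lemma}

Fix such a circuit. For each target choose a gate that is a unit multiple of it, and rescale that gate to equal the target. Call all other gates \emph{auxiliary}. There are at most $2nN+J\le 3nN$ of them.

A target plus a constant is irreducible, because it is the variable of its right member plus a polynomial in other variables. On the other hand, for $\eta\ne0$,
\[
\alpha u+\beta v+\eta uv+\alpha\beta/\eta=\eta(u+\beta/\eta)(v+\alpha/\eta).
\]
Hence the gate of every target $o$ is linear: $o=\alpha u+\beta v$ with $\alpha,\beta\in R$. Call $o$ \emph{regular} if $u$ and $v$ are auxiliary and neither is proportional to $o$.

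\begin{lemma}\label{lem:regular}
At most $\eps N\Delta$ targets are not regular.
\end{lemma}
\begin{proof}
A target is not a combination of two others. So if $o=p+r$ is not regular, then some variable or auxiliary gate $z$ satisfies $z=\lambda o+\lambda'w$, where $\lambda\ne0$ and $w$ is a variable or another target. There are $O(nN)$ choices for $z$. We show that each serves $O(mq^5)$ targets.

First let $\lambda'=0$, or let $w$ be a variable. Then $z$ involves at most three blocks. If these include the blocks of both $p$ and $r$, there are $O(1)$ choices for $o$. If the variable of $r$ cancels, then $z$ is proportional to $p+c\omega$, where $c$ is the offset of $r$. This leaves $O(1)$ choices for $(p,c)$, and $O(q^5)$ for $o$ by (G2). If the block of $p$ cancels, then $p=x+c\omega+\theta'$, where $\theta'$ is $0$ or one of the $O(m)$ forms $\pm\theta$. Now $z$ determines $r$ and $c\omega+\theta'$, which leaves $O(mq^5)$ choices.

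Next let $\lambda'\neq0$ and $w=p'+r'$. If $r\ne r'$, then $z$ determines $\{r,r'\}$. Either $z$ involves the block of $p$, or $p$ and $p'$ lie at the same point, which is adjacent to both $r$ and $r'$. If $r=r'$, then $z$ involves the blocks of $p$ and $p'$, and $r$ is their common neighbor. By (G1), both cases leave $O(q^5)$ choices.

The total is $O(mnNq^5)=O(m^2/q)\cdot N\Delta$.
\end{proof}

Let $\delta$ be a polynomial \emph{with coefficients in $R$} and no constant term. We say that $\delta$ is \emph{present} at a member if the shift of that member by $\delta$ is a nonzero $\K$-multiple of an auxiliary gate. It is \emph{popular} in $G_D$ if it is present at $q^4$ or more members of $G_D$. A target of $G_D$ is \emph{explained} if some popular shift is present at both of its members.

\begin{lemma}\label{lem:explained}
Each graph has at most $2\eps N\Delta$ unexplained targets.
\end{lemma}
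\begin{proof}
Otherwise, more than $\eps N\Delta$ regular targets of the graph are unexplained. Form a graph $H$ whose vertices are representatives of the proportionality classes of auxiliary gates. Each of these targets joins the classes of its two inputs. At most two targets give the same edge, and we keep one of them.

Thus $H$ has at most $3nN$ vertices and at least $\eps N\Delta/2$ edges. Counting paths of length two, as in~\cite{KST54}, gives distinct vertices $u,u'$ with at least
\[
\frac{\eps^2\Delta^2}{54n^3N}=\frac{q^{4.5}}{54n^3}\ge100q^4
\]
common neighbors. Each common neighbor $v$ yields distinct targets
\[
o=\alpha u+\beta v,\qquad o'=\alpha'u'+\beta'v,
\]
with nonzero coefficients. The polynomial $\beta'o-\beta o'$ lies in the span of $u,u'$ and is a combination of at most four members. By Lemma~\ref{lem:sparse}, all these polynomials use only members from a set $W$ of size at most $8$.

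Discard the at most $16$ neighbors for which both members of $o$ lie in $W$. For each remaining neighbor, a member $k\notin W$ of $o$ must cancel. Hence $o=i+k$ and $o'=i'+k$ for some $i,i'\in W$, and $\beta=\beta'$. It follows that
\[
i-i'=\alpha u-\alpha'u',
\]
so the pair $(i,i')$ determines $\alpha$. One of the at most $64$ pairs occurs for at least $q^4$ neighbors.

For that pair, put $\delta=\alpha u-i$ if $i$ is a left member, and $\delta=i-\alpha u$ otherwise. Its coefficients lie in $R$, because $\alpha u$ is one of the two summands in the gate for $o$. The shift of $i$ is $\alpha u$, and the shift of each corresponding $k$ is $\beta v$. So $\delta$ is popular and explains these targets, a contradiction.
\end{proof}

To count gates we must know when two shifted members can use the same gate.

\begin{lemma}\label{lem:coincide}
Fix a shift $\delta$ for $G_D$ and a shift $\delta'$ for $G_{D'}$. Suppose that the shifts of members $k$ of $G_D$ and $k'$ of $G_{D'}$ are nonzero and proportional. With $O(1)$ exceptional pairs $(k,k')$, one of the following holds.
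\begin{enumerate}
\item $(D,\delta,k)=(D',\delta',k')$.
\item Up to exchanging roles, $k,k'$ are the members $X+\theta,\,X-\theta$ of a product block, and $\delta'-\delta=2\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For some $\lambda\ne0$, the polynomial $k-\lambda k'$ lies in the span of $\delta,\delta'$. If it involves no block, then $\lambda=1$ and we are in one of the two listed cases. Otherwise it involves the blocks of both $k$ and $k'$. By Lemma~\ref{lem:sparse}, these lie in a fixed set of at most four blocks.
\end{proof}

\begin{lemma}\label{lem:dominant}
For each unknown $D$, some shift $\delta_D$ is present at all but $10\eps N$ members of $G_D$.
\end{lemma}
\begin{proof}
A graph has fewer than $7nq^3$ popular shifts. Otherwise Lemma~\ref{lem:coincide} would give at least $7nN-O(n^2q^6)>3nN$ auxiliary gates. Hence, over all graphs and all popular shifts, there are $O(n^4q^6)\le\eps N$ exceptional pairs.

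Count the pairs consisting of a padding member and a popular shift present at it. By Lemma~\ref{lem:coincide}, there are at most $2nN+J+\eps N$. There are $2nN-3mJ$ padding members in all. By Lemma~\ref{lem:explained}, at most $4\eps N$ members of each graph have no popular shift. So at most $3mJ+2J$ padding members have more than one.

Call a member \emph{plain} if exactly one popular shift is present at it. In each graph, the number of members that are not plain is at most
\[
(3mJ+2J)+4\eps N+mJ\le N/100 .
\]

Fix $G_D$, and let $V_\delta$ be the set of plain right members whose popular shift is $\delta$. These sets are disjoint. Discard the following left members:
\begin{itemize}
\item those that are not plain (at most $N/100$);
\item those with more than $\Delta/20$ unexplained targets (at most $40\eps N$);
\item those with more than $\Delta/20$ neighbors that are not plain ($O(q)$, by (G3));
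\item those with at least $0.9\Delta$ neighbors in some $V_\delta$ of size less than $0.8N$ (at most $\sum_\delta100|V_\delta|/\Delta\le100q$, by (G3)).
\end{itemize}
Some left member remains. Let $\delta_D$ be its popular shift. It has at least $0.9\Delta$ neighbors in $V_{\delta_D}$, so $|V_{\delta_D}|\ge0.8N$.

By (G3), all but $O(q)$ left members have at least $\Delta/2$ neighbors in $V_{\delta_D}$. If $\delta_D$ is absent at such a member, all the corresponding targets are unexplained. Hence $\delta_D$ is absent at no more than $4\eps N+O(q)\le5\eps N$ left members. In particular, at least $0.8N$ left members are plain with shift $\delta_D$. The same argument now applies to the right side.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
For each member of each $G_D$ at which $\delta_D$ is present, choose a corresponding auxiliary gate and call it \emph{standard} for that member. Call the other auxiliary gates \emph{spare}. For each twin pair, case 2 of Lemma~\ref{lem:coincide} fixes $\theta$, so it occurs in at most $J$ blocks. Thus the number of distinct standard gates is at least
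\[
2nN-10\eps nN-O(n^2)-2n_0J .
\]
Consequently there are at most $(2n_0+2)J-n$ spare gates.

Let $\nabla$ denote the gradient with respect to the block variables. Let $U$ be the span, over the field of rational functions, of the gradients of the spare gates and of the $\delta_D$. Then $\dim U\le(2n_0+2)J$. Call a block \emph{tainted} if some vector of $U$ involves it and involves at most six blocks in all. By Lemma~\ref{lem:sparse}, at most $12(n_0+1)J=\Gamma J/2$ blocks are tainted. Choose $\gamma$ such that at most $J/2$ blocks of the equations in $\T_\gamma$ are tainted. We show that the $\delta_D$ satisfy the hypothesis of Lemma~\ref{lem:system}(3) for this $\gamma$.

Fix an equation of $\T_\gamma$, and write $\delta_i=\delta_{D_i}$. At least $J/2-10\eps N>17\Delta$ of its blocks are untainted and have $\delta_3$ present at their third member. Consider one such block, with point $t$, offset $c$ and third member $p$.

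Let $w$ be the earliest gate that is either standard for $p$ or the gate of a target $p+r$. Let $u,v$ be its inputs. To each $z\in\{u,v,w\}$ attach a polynomial $z^\circ$, as follows.
\begin{itemize}
\item If $z$ is a variable or a target gate, then $z^\circ=z$.
\item If $z$ is standard, then $z^\circ$ is a member for which it is standard, with $w^\circ=p$. We rescale $z$ over $\K$ to equal the shift of $z^\circ$.
\item If $z$ is spare, then $z^\circ=0$.
\end{itemize}
Each $z^\circ$ involves at most two blocks, and $\nabla z-\nabla z^\circ\in U$. Write $w=\alpha u+\beta v+\eta uv$ over $\K$. Differentiating gives
\[
\nabla w^\circ-(\alpha+\eta v)\nabla u^\circ-(\beta+\eta u)\nabla v^\circ\in U .
\]
This vector involves at most six blocks. As our block is untainted, each of its variables $\xi$ satisfies
\begin{equation}\label{eq:local}
\partial_\xi p=(\alpha+\eta v)\,\partial_\xi u^\circ+(\beta+\eta u)\,\partial_\xi v^\circ .
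\end{equation}
By the choice of $w$, neither $u^\circ$ nor $v^\circ$ is $p$ or a target $p+r$. So each contains at most one variable of our block, with partial derivative $1$.

\medskip\noindent\emph{Sum equations.}
By \eqref{eq:local} we may assume that $u^\circ$ contains $x$ and $v^\circ$ contains $x'$. It follows that $\alpha=\beta=1$ and $\eta=0$. Write $u=X+\varphi$, $v=X'+\psi$ and $w=p+\chi$. Then
\[
\varphi+\psi+h=\chi,\qquad \varphi\in\{\delta_1,-c\omega,r_1\},\quad \psi\in\{\delta_2,-c\omega,r_2\},\quad \chi\in\{\delta_3,r_3\},
\]
where $r_i$ denotes a right member adjacent to $t$ in $G_{D_i}$. There are $17$ patterns besides $(\delta_1,\delta_2,\delta_3)$. If a pattern contains some $r_i$, the identity determines $r_i$, since the three graphs have disjoint right variables. Otherwise it determines $c$. So each of the $17$ patterns occurs for at most $\Delta$ points $t$. Some block therefore gives $\delta_1+\delta_2+h=\delta_3$.

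\medskip\noindent\emph{Product equations.}
The left side of \eqref{eq:local} is $2X$. If only $u^\circ$ contained $x$, then $v$ would be proportional to $X$, and $\nabla v-\nabla v^\circ$ would taint the block. By symmetry, both $u^\circ$ and $v^\circ$ contain $x$. Thus $u=X+\varphi$ and $v=X+\psi$, where each of $\varphi,\psi$ has one of the forms
\[
\delta_1+\theta,\qquad \delta_2-\theta,\qquad -c\omega,\qquad r\pm\theta,
\]
and $r$ is a right member adjacent to $t$. Now \eqref{eq:local} gives $\alpha+\beta=0$ and $(2-2\eta)X=\eta(\varphi+\psi)$. If $\eta\ne1$, taking gradients in this identity shows that the block is tainted. So $\eta=1$ and $\psi=-\varphi$, and
\[
w=X^2-\varphi^2+2\alpha\varphi .
\]
Target gates are linear, so $w$ is standard and $\delta_3=-\varphi^2+2\alpha\varphi$. If $\varphi=-c\omega$, this determines $c$. If $\varphi=r\pm\theta$, it determines $r$. These two cases cover at most $2\Delta$ points. Any other block shows that the equation holds weakly.

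\medskip
Lemma~\ref{lem:system}(3) now gives a solution of $S$ in $R$.
\end{proof}

\subsection{Construction of $P_S$}

Given polynomials $g_1,\ldots,g_M$ and an integer $\nu$, take new variables $y_{i,j},z_{i,j}$ for $i\in[M]$ and $j\in[\nu]$. Define
\begin{equation}\label{eq:chain}
f_{i,0}=g_i,\qquad f_{i,j}=(f_{i,j-1}+y_{i,j})\,z_{i,j},\qquad P=\sum_{i=1}^M f_{i,\nu}.
\end{equation}
The variables with first index $i$ form the \emph{$i$-th chain}. The polynomial $P$ has $\nu M$ more monomials than the $g_i$ have in total. It can be computed from the $g_i$ with $2\nu M+M-1$ gates. For long chains this cannot be improved.

\begin{lemma}\label{lem:chain}
Suppose each $g_i$ has no constant term and has a coefficient equal to $1$. Let $\nu=6(M+K)$. If a relaxed circuit with at most $K+2\nu M+M-1$ gates computes $P$, then a relaxed circuit with at most $K$ gates computes all the $g_i$.
\end{lemma}

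\begin{proof}
We may assume that the last gate equals $P$ and that all other gates have an outgoing wire. Within a chain we omit $i$ and write $e_j=f_{j-1}+y_j$. The $e_j$ are irreducible, are pairwise non-proportional, and contain old variables. Moreover,
\begin{equation}\label{eq:partials}
\partial_{y_j}P=z_j\cdots z_\nu,\qquad \partial_{z_j}P=e_j\,z_{j+1}\cdots z_\nu .
\end{equation}
Hence, for distinct new variables $\zeta,\zeta'$, the ratio $\partial_\zeta P/\partial_{\zeta'}P$ depends on some variable other than $\zeta,\zeta'$.

Call a new variable \emph{simple} if it has exactly one outgoing wire, and call the gate it enters its \emph{link}. Two simple variables cannot share a link, since their ratio would then depend only on them. Write $w\to w'$ if $w,w'$ are links and the only outgoing wire of $w$ enters $w'$.

\medskip\noindent\emph{Consecutive links.}
Let $w\to w'$, where
\[
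w=\alpha v+\beta\zeta+\eta v\zeta,\qquad w'=\alpha'w+\beta'\zeta'+\eta'w\zeta' .
\]
The node $v$ does not depend on $\zeta$ or $\zeta'$. By the chain rule,
\begin{equation}\label{eq:ratio}
\frac{\partial_\zeta P}{\partial_{\zeta'}P}=\frac{(\beta+\eta v)(\alpha'+\eta'\zeta')}{\beta'+\eta'w}.
\end{equation}
This ratio is not constant, so $\eta$ and $\eta'$ are not both zero.

Suppose $\eta'\ne0$. Then $\alpha'+\eta'\zeta'$ divides $\partial_\zeta P$. By \eqref{eq:partials}, $\alpha'=0$, $\zeta'=z_k$ for some $k$, and $\zeta$ occurs in $e_k$. The left side of \eqref{eq:ratio} is then $z_k\,\partial_\zeta e_k/e_k$. Therefore
\[
\frac{e_k}{\partial_\zeta e_k}=\zeta+\rho,\qquad\text{where }\rho=\frac{\beta'/\eta'+\alpha v}{\beta+\eta v}.
\]
If $\eta=0$, then $\rho$ is a polynomial. If $\eta\ne0$, then $\rho=c_1+c_2/(\beta+\eta v)$ for constants $c_1,c_2$. If $\zeta$ were not $y_k$, then $\rho$ would have degree one in $y_k$, with the non-polynomial coefficient $1/\partial_\zeta e_k$. Neither form allows this. So $\zeta=y_k$ and $\rho=f_{k-1}$. As $f_{k-1}$ is a non-constant polynomial, $\eta=0$. Comparing constant terms gives $\beta'=0$. Thus
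\begin{equation}\label{eq:canonical}
w=\beta e_k,\qquad w'=\eta'wz_k .
\end{equation}
Here $\beta$ is a unit, because by the chain rule it divides the monomial $\partial_{y_k}P$. Call such a pair $(w,w')$ \emph{canonical}. We have shown that whenever $w\to w'\to w''$, one of the two consecutive pairs is canonical.

\medskip\noindent\emph{Every chain has a canonical pair.}
Put $\kappa=M+K$, and let $s'\le2\nu M+\kappa-1$ be the number of gates. There are $2s'$ wires. Each new variable, and each gate but the last, has an outgoing wire. So at most $\kappa$ of these nodes have two or more. Consequently at most $\kappa$ new variables are not simple, and at most $2\kappa-1$ gates are not links.

At most $\kappa+2(2\kappa-1)+1\le5\kappa$ links lack a successor under $\to$. Each link has at most one predecessor, so equally many lack a predecessor. As $2\nu>11\kappa$, each chain has a simple variable whose link has both. Hence each chain has a canonical pair. Fix one in each chain.

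\medskip\noindent\emph{Removing the new variables.}
In each chain, set the variable $z_k$ of the chosen pair to $0$, all other $z_j$ to $1$, and all $y_j$ to $0$. Let $a$ be the number of gates that become constant. Let $b$ be the number of other gates that have a constant input.

Count the wires leaving constant nodes. There are at least $2\nu M+a-1$ of them. Each of the $b$ gates receives one, and each of the $a$ gates receives at most two. The $M$ gates $w'$ in \eqref{eq:canonical} become zero but receive only one, since $w$ becomes $\beta g_i$. Hence
\[
2\nu M+a-1\le 2a-M+b,\qquad\text{that is,}\qquad a+b\ge2\nu M+M-1 .
\]
Subtract constant terms and delete these $a+b$ gates. This leaves a relaxed circuit over $R$ with at most $K$ gates. It computes each $\beta g_i$, and therefore each $g_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P_S$ be the polynomial \eqref{eq:chain} formed from the targets, with $\nu=6(M+K)$. Put
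\[
s=K-\lceil J/2\rceil+2\nu M+M-1 .
\]
All parameters are polynomial in the size of $S$. The construction uses only integers and the constants of $S$. If $S$ is solvable, then $L_R(P_S)\le s$ by Lemma~\ref{lem:complete}. If $L^*_R(P_S)\le s+J/2$, then $S$ is solvable by Lemmata~\ref{lem:chain} and~\ref{lem:sound}. Finally, $s=O(M^2)=O(m^2q^{26})$, so $s^{1/4}\ll J$.
\end{proof}

\section{Undecidability of $\MCSP_\Z$ and consequences over fields}

We use Matiyasevich's theorem in the following form~\cite{Mat70}. There is a fixed integer polynomial $H(k,a_1,\ldots,a_r)$ such that the set of natural numbers $k$ for which $H(k,\cdot)$ has an integer zero is undecidable.

\begin{proof}[Proof of Corollary~\ref{cor:Z}]
Let $S_k$ be the system $\{a_0=k,\ H(a_0,\ldots,a_r)=0\}$. In its normal form, $k$ occurs only as a constant term. Hence the parameters $n_0,m,n,q,M,K,\nu$ and $s$ of our construction do not depend on $k$. So the polynomials $P_{S_k}$ have a fixed number of variables and degree at most $\nu+2$. By Theorem~\ref{thm:main}, $S_k$ is solvable if and only if $L_\Z(P_{S_k})\le s$, and likewise for $L^*_\Z$. An approximation within a factor $1+1/(3s)$ would distinguish size at most $s$ from size at least $s+1$.
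\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
Item 1 follows from Theorem~\ref{thm:main}, since real solvability of integer polynomial equations is $\exists\R$-complete.

One direction of item 2 is also Theorem~\ref{thm:main}. For the other, note that there are finitely many circuits with at most $s$ gates whose constants are left as unknowns. For each of them, comparing coefficients with $f$ gives an instance of $\HN_\Q$.

For item 3, let $S$ consist of an irreducible integer polynomial vanishing at $\xi$, and let $f=P_S$. A minimum circuit over $\C$ has at most $s$ gates. Apply Theorem~\ref{thm:main} to the field generated by its constants.
\end{proof}

\section{Hardness of multiplicative complexity over every field}

We again start with many outputs. Adjoining rank-one matrices to turn a minimum rank problem into a complexity question is the device of~\cite{Has90,Shi16,SS18}.

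\begin{lemma}\label{lem:quadratic}
From a system $S$ over $\F$, one can construct in polynomial time quadratic forms $g_1,\ldots,g_M$ and an integer $k$ with the following property. The system is solvable if and only if all the $g_i$ lie in the span of $k$ products of two linear forms.
\end{lemma}
\begin{proof}
Take a second copy $a'_u$ of each unknown. List the following quadruples $(b_j,d_j,b'_j,d'_j)$, for $j\in[r]$:
\begin{itemize}
\item $(1,\,a_u,\,1,\,a'_u)$ for each $u$;
\item $(1,\,a_u,\,a'_v,\,a'_w)$ for each equation $a_ua_v=a_w$;
\item $(0,\,a_u+a_v+c-a_w,\,0,\,0)$ for each equation $a_u+a_v+c=a_w$.
\end{itemize}
With new parameters $t_1,\ldots,t_r$, form the matrix
\[
A=\begin{pmatrix} I_r&b&b'\\ \operatorname{diag}(t)&d&d'\end{pmatrix}.
\]
Its rank is at most $r$ exactly when $d_j=t_jb_j$ and $d'_j=t_jb'_j$ for all $j$. This can be achieved if and only if $S$ is solvable.

The matrix is affine in its $m=2n_0+r$ parameters. Their coefficient matrices $A_1,\ldots,A_m$ are linearly independent, and each is supported on one column. Let $A_{m+1}$ be the constant part. Put $g_i=x^{\mathsf T}A_ix'$, $M=m+1$ and $k=m+r$. Each of $g_1,\ldots,g_m$ is a product, so a solution gives $k$ products as required.

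Conversely, suppose $k$ products span a space containing all the $g_i$. That space is spanned by $g_1,\ldots,g_m$ and at most $r$ of the products. So for some values of the parameters, $x^{\mathsf T}Ax'$ is a sum of $r$ products. Its Hessian has rank $2\operatorname{rank}A$, and each product contributes at most $2$. Hence $\operatorname{rank}A\le r$.
\end{proof}

The next lemma uses Pan's substitution method~\cite{Pan66}.

\begin{lemma}\label{lem:multchain}
Let $g_1,\ldots,g_M$ be quadratic forms in variables $x$. Define $P$ by \eqref{eq:chain} with $\nu=2k+2$. Then $\mu_\F(P)\le\nu M+k$ if and only if all the $g_i$ lie in the span of $k$ products of two linear forms.
\end{lemma}
\begin{proof}
The ``if'' direction follows from \eqref{eq:chain}. For the converse, take a computation with at most $\nu M+k$ products. Each factor, and $P$ itself, is an affine combination of variables and earlier products. Call $x=0$, $y=0$, $z=(1,\ldots,1)$ the \emph{base point}.

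Given a set $V$ of variables, an \emph{elimination step} finds the first product having a factor with a nonzero coefficient on a variable of $V$. It equates that factor to its value at the base point, solves for the variable, and substitutes. This removes one product. Eliminated variables remain affine combinations of the surviving variables and products, and they keep their values at the base point.

First perform these steps for the $y$-variables as long as possible. Suppose some $y$-variable survives. No product then depends on it, so the derivative of the output with respect to it is constant. But by \eqref{eq:partials}, this derivative is a nontrivial linear combination of the distinct non-constant monomials $z_{i,j}\cdots z_{i,\nu}$. So all $\nu M$ of the $y$-variables are eliminated.

Next perform the steps for the $z$-variables. Say that $\rho_i$ are eliminated from chain $i$, and put $\rho=\sum_i\rho_i\le k$. At most $k-\rho$ products remain, and they depend only on $x$. Let $\mathcal A$ be the span of these products, the $x$-variables and $1$. By induction along the computation, the quadratic parts of elements of $\mathcal A$ lie in the span of $k-\rho$ products of linear forms.

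Every eliminated variable $\zeta$ now equals some $\sigma_\zeta\in\mathcal A$ plus a linear form in the surviving $z$-variables. The output has the same form.

Fix $i$. After substitution and at $x=0$, the product $z_{i,1}\cdots z_{i,\nu}$ is a nonzero polynomial, since it equals $1$ at the base point. Choose a monomial $\mathfrak m$ that occurs in it. This monomial contains all $\nu-\rho_i\ge\rho+2$ surviving variables of chain $i$. A term from another chain has degree at most $\rho+1$ in those variables, so it does not contribute to $\mathfrak m$. The coefficient of $\mathfrak m$ in the output is zero. Therefore
\[
\pi_0\,g_i+\sum_j\pi_j\,\sigma_{y_{i,j}}+\pi'=0,
\]
where $\pi_0,\pi_j,\pi'$ are polynomials in the $\rho_i$ elements $\sigma_{z_{i,j}}$, and $\pi_0$ is nonzero at $x=0$.

Take the part of degree two in $x$. It expresses $g_i$ as a combination of quadratic parts of elements of $\mathcal A$, plus $\rho_i$ further products. Each further product is the linear part of one $\sigma_{z_{i,j}}$ times a linear form. Over all $i$, we use at most $(k-\rho)+\rho=k$ products.
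\end{proof}

Lemmata~\ref{lem:quadratic} and~\ref{lem:multchain} together prove Theorem~\ref{thm:mult}.

\end{document}
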